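\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Grassmannians as zero loci]{Grassmannians as zero loci of positive vector
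bundles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth complex projective varieties in which a Grassmannian
$G=\Gr(k,n)$, $2\leq k<n/2$, is the zero locus of a regular section of a
$(\dim G-2)$-ample vector bundle of any rank: the variety is a Grassmannian and
the bundle is a sum of copies of the universal one. The statement fails for
$(\dim G-1)$-ample bundles, and it fails for $\Gr(3,6)$. We also prove that no
Grassmannian, other than projective spaces and the four-dimensional quadric, is
the zero locus of a regular section of an ample vector bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subvariety which is embedded positively enough in a smooth projective variety
$X$ often determines $X$, and some varieties admit no such embedding at all.
Sommese \cite{So1} studied this phenomenon for ample divisors. Fujita
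\cite[Thm.~5.2]{F} showed that a Grassmannian is never an ample divisor in a
smooth variety, unless it is a projective space or a quadric, and Watanabe
\cite{W} later classified the homogeneous varieties that are ample divisors.

In higher codimension the role of ample divisors is played by zero loci of regular
sections of ample vector bundles or, more generally, of bundles which are
$q$-ample in the sense of Sommese (Definition \ref{def:qample}). Projective spaces
and quadrics as zero loci of ample bundles were treated by Lanteri and Maeda
\cite{LM}. For the Grassmannian $\G(1,r)$ of lines in $\P^r$, $r\geq 4$, the case
of rank two was settled by Mu\~noz, Occhetta and Sol\'a Conde
\cite[Thm.~1.2]{MOS}: if the bundle is $(2r-4)$-ample, then it is the universal
quotient bundle on $\G(1,r+1)$, and so it is not ample. A related result in
codimension two appears in \cite{MS}. The proof in \cite{MOS} depends on the
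classifications of Del Pezzo varieties, of rank two Fano bundles and of rank two
uniform bundles, and we know of no later result in higher rank.

In this paper we remove the restriction on the rank, and we allow subspaces of any
dimension. Write $\Gr(k,n)$ for the Grassmannian of $k$-dimensional subspaces of
$\C^n$, so that $\G(1,r)=\Gr(2,r+1)$. First, Fujita's theorem holds in every
codimension:

\begin{thm}\label{thm:fujita}
A Grassmannian which is neither a projective space nor the quadric $\Gr(2,4)$ is
not the zero locus of a regular section of an ample vector bundle, of any positive
rank, on a smooth complex projective variety.
\end{thm}

On the other hand $\Gr(k,n)$ is the zero locus in $\Gr(k,n+c)$ of a section of
$\cQ^{\oplus c}$, where $\cQ$ is the globally generated universal bundle of rank
$k$. Our main result says that, under the positivity hypothesis of \cite{MOS},
nothing else occurs.

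\begin{thm}\label{thm:main}
Let $X$ be a smooth complex projective variety and let $G\subset X$ be a
subvariety of codimension $e\geq 1$ isomorphic to $\Gr(k,n)$, $2\leq k<n/2$.
Assume that $G$ is the zero locus of a section of a $(\dim G-2)$-ample vector
bundle $E$ of rank $e$. Then $e=kc$ for an integer $c$ with
$1\leq c\leq (n-k-2)/(k-1)$, and
$$(X,E)\cong\big(\Gr(k,n+c),\,\cQ^{\oplus c}\big).$$
Conversely, all these pairs satisfy the hypotheses.
\end{thm}

The case $k=e=2$ is \cite[Thm.~1.2]{MOS}. The bound $\dim G-2$ is optimal for
every $G$ (Example \ref{ex:graph}), although it can be raised to $\dim G-1$ when
$2e<n$ (Proposition \ref{prop:border}). This last fact answers the question on
$(2r-3)$-ample bundles left open in \cite[Rmk.~6.1]{MOS}. By duality, the only
Grassmannians omitted from Theorem \ref{thm:main} are projective spaces and those
with $n=2k$. The latter cannot be included: besides the quadric $\Gr(2,4)$, the
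ninefold $\Gr(3,6)$ is the zero locus of a section of a $5$-ample bundle on a
spinor variety (Example \ref{ex:spinor}). For $n=2k$ we do not obtain a
classification, but only a bound on the amplitude of $E$, which these two examples
attain.

Both theorems come from an inequality in which no vector bundle on $X$ appears.

\begin{thm}\label{thm:slope}
Let $G\cong\Gr(k,n)$, $2\leq k\leq n/2$, be a subvariety of codimension $e$ of a
smooth complex projective variety $X$, and write $\det N_{G/X}=\cO(c)$. Assume
that the Pl\"ucker line bundle extends to an ample line bundle on $X$ and that
$H^*(X,\Q)\to H^*(G,\Q)$ is surjective. Then $kc\leq e$.
\end{thm}

To prove it we look at chains of $k$ lines in $X$ joining two general points of
$G$. On the space of these chains we construct a determinantal cohomology class
which is killed by a natural polarization. On the subvariety of chains contained
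in $G$ this class is nonzero and of middle degree. The Hard Lefschetz Theorem for
intersection cohomology then forces that subvariety to be an irreducible
component. A version of this argument in families determines the normal bundle,
and $X$ is recovered from the formal neighborhood of $G$. Two of the tools are
standard: transferring cohomology classes to families of minimal rational curves
(see for instance \cite{AC}), and comparing formal neighborhoods (see \cite{Gr},
\cite{H}).

Section \ref{sec:prelim} collects background on Grassmannians and on $q$-ample
bundles, together with the form of Hard Lefschetz that we need. Chains of lines
are studied in Section \ref{sec:chains}, where Theorems \ref{thm:slope} and
\ref{thm:fujita} are proved. We compute $E|_G$ in Section \ref{sec:E} and prove
Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:border} is
devoted to $(\dim G-1)$-ample bundles and to the case $n=2k$.

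\subsection{Conventions and definitions}\label{ssec:conv}
We work over $\C$, and singular cohomology has rational coefficients unless
otherwise stated. We fix integers $2\leq k\leq n/2$ and a vector space $V$ of
dimension $n$. The variety $X$ is smooth, connected and projective, and
$G\subset X$ is a subvariety isomorphic to $\Gr(k,V)$, of dimension $g=k(n-k)$ and
codimension $e\geq 1$. Its normal bundle is $N$, and $\det N=\cO(c)$, where
$\cO(1)$ is the Pl\"ucker line bundle. When we say that $G$ is the {\it zero
locus} of a section of $E$, we mean that $E$ has rank $e$ and that $G$ is the zero
scheme; then $N\cong E|_G$. The space $\P(E)$ parametrizes rank one quotients, and
$\xi$ is its tautological class. We will often assume the hypothesis of Theorem
\ref{thm:slope}:
\begin{itemize}
\item[$(*)$] $\cO(1)$ is the restriction of an ample line bundle $H$ on $X$, and
the map $H^*(X)\to H^*(G)$ is surjective.
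\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Lines, planes and bundles on Grassmannians}\label{ssec:grass}
Let $\cU\subset V\otimes\cO$ be the tautological subbundle of rank $k$. Put
$\cQ=\cU^\vee$ and $\cR=(V\otimes\cO)/\cU$, so that $T_G=\cQ\otimes\cR$ and
$-K_G=\cO(n)$. For $k=2$, $\cQ$ is the universal quotient bundle of \cite{MOS}.
The ring $H^*(G)$ is generated by the classes $p_a=a!\ch_a(\cQ)$, $1\leq a\leq k$,
and $p_1^2,p_2$ is a basis of $H^4(G)$.

A line in $G$ consists of the subspaces lying between two given ones $A\subset B$,
of dimensions $k-1$ and $k+1$. Thus the lines through a point are parametrized by
$\P^{k-1}\times\P^{n-k-1}$. If $A$ is fixed and $B$ moves in a pencil, they sweep
out a plane $\Pi$ with $p_2\cdot\Pi=1$. If $B$ is fixed and $A$ moves in a pencil,
they sweep out a plane with $p_2\cdot\Pi=-1$.

Two points $S,S'\in G$ are at {\it distance} $j\geq1$ if $I=S\cap S'$ has
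dimension $k-j$. Two complete flags $I=S_0\subset\dots\subset S_j=S$ and
$I=S'_0\subset\dots\subset S'_j=S'$ give points
$$z_i=S_{j-i}+S'_i,\qquad 0\leq i\leq j,$$
and $z_{i-1}\neq z_i$ are joined by a line $\ell_i$. We call
$C=\ell_1\cup\dots\cup\ell_j$ a {\it geodesic $j$-chain} from $S$ to $S'$, and we
regard it as a nodal curve of genus zero. These chains are parametrized by the
product of flag varieties $\Fl(S/I)\times\Fl(S'/I)$, of dimension $j(j-1)$. The
group $GL(V)$ is transitive on pairs of points at distance $j$.

We will use that a vector bundle on a Grassmannian (or on a projective space)
which is trivial on every line is trivial, see \cite[(1.2)]{AW}. We also need the
following vanishing.

\begin{lemma}\label{lem:bott}
Assume $n-k\geq 3$, and let $F$ be the bundle associated with $\cU$ by a rational
representation of $GL_k$. Then $H^1(G,F)=H^1(G,\cR\otimes F)=0$.
\end{lemma}

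\begin{proof}
We may assume that $F=S^\mu\cU$ is irreducible. By Bott's Theorem \cite{Bo}, if
$H^1(G,S^\lambda\cR\otimes S^\mu\cU)\neq0$ then the sequence
$$(\lambda_1,\dots,\lambda_{n-k-1},\ \mu_1-1,\ \lambda_{n-k}+1,\
\mu_2,\dots,\mu_k)$$
is nonincreasing. This requires $\lambda_{n-k-1}>\lambda_{n-k}$, which fails for
$\lambda=0$ and for $\lambda=(1,0,\dots,0)$.
\end{proof}

\subsection{Positivity and topology}\label{ssec:topo}

\begin{defn}[{\cite[Def.~1.3]{So2}}]\label{def:qample}
A vector bundle $E$ on $X$ is {\it $q$-ample} if $|m\xi|$ is base point free on
$\P(E)$ for some $m>0$, and the fibers of the associated morphism $\varphi$ have
dimension at most $q$.
\end{defn}

Such a bundle is nef, and $0$-ample means ample. If $G$ is the zero locus of a
section of a $q$-ample bundle, the Lefschetz--Sommese Theorem
\cite[Prop.~1.16]{So2} gives
\begin{equation}\label{eq:lefschetz}
H_i(X,G;\Z)=0\quad\mbox{for } i\leq g-q.
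\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 2.3]{MOS}}]\label{lem:pic}
If $H_i(X,G;\Z)=0$ for $i\leq 2$, then $\Pic(X)\to\Pic(G)$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $H_1(X,\Z)=0$, and $H_2(G,\Z)=\Z$ surjects onto the infinite group
$H_2(X,\Z)$. Hence $H^2(X,\Z)\to H^2(G,\Z)$ is an isomorphism. By Hodge theory
$H^1(X,\cO)=H^2(X,\cO)=0$, and we conclude by the exponential sequence.
\end{proof}

The second half of $(*)$ requires no positivity when $n\neq 2k$.

\begin{lemma}\label{lem:extend}
Let $G$ be the zero locus of a section of a vector bundle $E$. If $n\neq 2k$, then
$H^*(X)\to H^*(G)$ is surjective. The same holds for $n=2k$ if $E$ is $q$-ample
with $q<k^2-4\lfloor k/2\rfloor$.
\end{lemma}

\begin{proof}
The class $\ch(T_G)=\ch(\cQ)(n-\ch(\cQ^\vee))$ is the restriction of
$\ch(T_X)-\ch(E)$, and
$$a!\ch_a(T_G)=\big(n-k-(-1)^ak\big)\,p_a+(\mbox{a polynomial in }
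p_1,\dots,p_{a-1}).$$
The coefficient of $p_a$ is $n$ or $n-2k$. If $n\neq 2k$, induction shows that all
the $p_a$ extend to $X$. If $n=2k$ the inductive step works for odd $a$. For even
$a\leq k$ we have $2a<g-q$, so $p_a$ extends by (\ref{eq:lefschetz}).
\end{proof}

Denote by $\widehat X$ the formal completion of $X$ along $G$. The next lemma is
known, see \cite{O} for ample bundles and \cite[Prop.~3.1]{Ha} in general. We
recall the argument.

\begin{lemma}\label{lem:formal}
If $G$ is the zero locus of a section of a $(g-1)$-ample bundle $E$, then
$H^0(X,F)\cong H^0(\widehat X,F|_{\widehat X})$ for every vector bundle $F$ on
$X$.
\end{lemma}

\begin{proof}
The sheaf $\cI_G^m$ has a resolution whose $a$-th term, $0\leq a\leq e-1$, is a
direct summand of $S^mE^\vee\otimes\wedge^aE^\vee$, see \cite{BE}. For a coherent
sheaf $F'$ we have $H^t(X,S^mE\otimes F')=0$ for $t\geq g$ and $m\gg 0$
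\cite[Prop.~1.7]{So2}. By Serre duality we get $H^i(X,F\otimes\cI_G^m)=0$ for
$i=0,1$ and $m\gg0$, and the statement follows.
\end{proof}

\subsection{A consequence of Hard Lefschetz}\label{ssec:HL}
We use the following facts on rational intersection cohomology, which is a module
over ordinary cohomology (see \cite{BBD}, \cite{dCM}). If $M$ is projective of
pure dimension $d$, multiplication by an ample class is injective on $IH^i(M)$ for
$i<d$. If $\sigma:M'\to M$ is projective and birational, the Decomposition Theorem
gives $R\sigma_*IC_{M'}\cong IC_M\oplus K$, where $K$ vanishes on any open set over
which $\sigma$ is an isomorphism. In particular, if $M'$ is smooth, then
$\sigma^*:H^*(M)\to H^*(M')$ factors through the natural map $H^*(M)\to IH^*(M)$.

\begin{lemma}\label{lem:HL}
Let $T$ be a smooth connected projective curve, let $M$ and $Y$ be irreducible
projective varieties, and let $f:M\to Y\times T$ be a morphism such that $M$
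dominates $T$. Let $M^\circ\subset M$ be the union of the finite fibers of $f$.
Let $\Theta\in H^{2w}(M)$, and assume that
$$\dim M\geq 2w+2,\qquad \Theta\cdot f^*(\omega+\tau)=0,$$
for an ample class $\omega$ on $Y$ and some $\tau\in H^2(T)$. Then $\Theta$ pulls
back to zero under every morphism $W\to M^\circ$ from a smooth projective variety.
\end{lemma}

\begin{proof}
We may assume that the open set $M^\circ$ is not empty. Let $M^\nu$ be the
normalization of $M$, let $U\subset M^\nu$ be the preimage of $M^\circ$, and let
$M^\nu\to\overline M\to Y\times T$ be the Stein factorization. The first map is
birational, and it is an isomorphism over the image of $U$. So
$IH^*(M^\nu)=IH^*(\overline M)\oplus K^*$ as $H^*(\overline M)$-modules, where the
elements of $K^*$ restrict to zero on $U$. Let $\theta\in IH^{2w}(\overline M)$ be
the first component of the image of $\Theta$. Then $(\omega+\tau)\theta=0$.

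Over a small disc $\Delta$ around a general point $t\in T$, the space
$\overline M$ is a stratified product $\overline M_t\times\Delta$. The fiber
$\overline M_t$ has pure dimension greater than $2w$, and the restriction of
$\theta$ to it is killed by the ample class $\omega$. Hence $\theta$ vanishes over
$\Delta$. The class $[t]$ vanishes on $T\setminus\{t\}$, and these two open sets
cover $T$, so $[t]\cdot\theta=0$. Therefore $\theta$ is killed by $\omega+[t]$,
which is ample on $\overline M$, and we get $\theta=0$.

Thus $\Theta$ is zero in $IH^{2w}(U)$. If $\widetilde M\to M^\nu$ is a projective
resolution, it follows that $\Theta$ is zero in the cohomology of the preimage of
$U$ in $\widetilde M$. Let $W'$ be a resolution of a component of
$W\times_M\widetilde M$ dominating $W$. Then $\Theta$ vanishes on $W'$, and
$H^*(W)\to H^*(W')$ is injective.
\end{proof}

\section{Chains of lines with fixed ends}\label{sec:chains}

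Let $Y$ be a smooth projective variety with an ample line bundle of class $h$. A
{\it line} in $Y$ is a morphism $\P^1\to Y$ of degree one, up to
reparametrization. A stable map of genus zero and degree one is irreducible and
has no automorphisms. So lines are parametrized by a projective scheme, which
carries a universal $\P^1$-bundle $\pi$. The pullback of $\gamma\in H^{2a}(Y)$ to
this bundle can be written uniquely as
$$\pi^*\gamma'+h\cdot\pi^*b(\gamma),$$
where $b(\gamma)$, of degree $2a-2$, is the integral of $\gamma$ along the fibers.

A {\it $j$-chain} is a sequence of lines $\ell_1,\dots,\ell_j$, each with an
initial and a final marked point (possibly equal), such that the final point of
$\ell_i$ and the initial point of $\ell_{i+1}$ have the same image in $Y$. The
$j$-chains form a projective scheme $\Ch_j(Y)$, with evaluation maps
$z_0,\dots,z_j$ to $Y$. Put $h_i=z_i^*h$, and let $b_i(\gamma)$ be the pullback of
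$b(\gamma)$ by the $i$-th line. Restricting the expression above to the two marked
points we get
\begin{equation}\label{eq:difference}
z_i^*\gamma-z_{i-1}^*\gamma=b_i(\gamma)\,(h_i-h_{i-1}).
\end{equation}

The space of lines with two marked points has dimension at least
$\dim Y-K_Y\cdot\ell-1$ at $\ell$, by \cite[II.1.2]{K}. Each incidence condition
is given locally by $\dim Y$ equations. Hence at every chain $C$, starting at
$y\in Y$,
\begin{equation}\label{eq:dim}
\dim_C z_0^{-1}(y)\geq\sum_{i=1}^j(-K_Y\cdot\ell_i-1).
\end{equation}

For the rest of this section we assume $(*)$, we polarize $X$ by $H$, and we fix
$1\leq j\leq k$ and $w=j(j-1)/2$.

\begin{defn}
A geodesic $j$-chain $C\subset G$ is {\it flexible} if the fiber of
$(z_0,z_j):\Ch_j(X)\to X\times X$ through $C$ has dimension greater than $2w$ at
$C$.
\end{defn}

This is a closed condition on $C$. Let $T$ be a smooth connected projective curve,
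and let $y,y':T\to G$ be morphisms {\it of the same degree}, possibly constant,
such that $y(t)$ and $y'(t)$ are at distance $j$ for all $t$. Let $\cF\to T$ be
the bundle of geodesic chains from $y(t)$ to $y'(t)$, a smooth projective variety
of dimension $2w+1$. It maps to
$$\cC:=\Ch_j(X)\times_{X\times X}T.$$
Choose classes $\gamma_a\in H^{2a}(X)$ restricting to $p_a$, with
$\gamma_1=c_1(H)$, and define
$$\Theta:=\det\big(b_i(\gamma_a)\big)_{1\leq a,i\leq j}\in H^{2w}(\cC).$$

\begin{lemma}\label{lem:theta}
We have $\Theta\cdot h_i=\Theta\cdot h_0$ for all $i$, and the restriction of
$\Theta$ to a fiber of $\cF\to T$ is not zero.
\end{lemma}

\begin{proof}
The class $z_j^*\gamma_a-z_0^*\gamma_a$ comes from $T$. It vanishes for $a\geq 2$
because $T$ is a curve, and for $a=1$ because $y$ and $y'$ have the same degree.
Adding the equations (\ref{eq:difference}) we obtain
$$\sum_{i=1}^j b_i(\gamma_a)(h_i-h_{i-1})=0,\qquad 1\leq a\leq j.$$
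Cramer's rule gives $\Theta\cdot(h_i-h_{i-1})=0$ for all $i$.

On $\cF$ consider the universal flags of \ref{ssec:grass}, and put
$$u_i=-c_1(S'_i/S'_{i-1}),\qquad v_i=-c_1(S_{j-i+1}/S_{j-i}),\qquad
A_i=S_{j-i}+S'_{i-1}.$$
The $i$-th universal line is the bundle of one-dimensional subspaces $\cU/A_i$ of
$(S'_i/S'_{i-1})\oplus(S_{j-i+1}/S_{j-i})$. On it the class $\zeta=-c_1(\cU/A_i)$
satisfies $(\zeta-u_i)(\zeta-v_i)=0$, and $p_a-\zeta^a$ comes from $\cF$. Hence
\begin{equation}\label{eq:bp}
b_i(p_a)=u_i^{a-1}+u_i^{a-2}v_i+\dots+v_i^{a-1}.
\end{equation}
On a subvariety $\{\mathrm{pt}\}\times\Fl(S'/I)$ of a fiber all the $v_i$ vanish,
and $\Theta$ becomes the Vandermonde determinant of the $u_i$. Up to sign this is
the top Chern class of the flag variety, which has degree $j!$.
\end{proof}

\begin{prop}\label{prop:flexible}
Let $W\subset\cF$ be an irreducible closed subvariety which dominates $T$ and
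consists of flexible chains. Then $\Theta\cdot[W]=0$ in $H^*(\cF)$.
\end{prop}

\begin{proof}
Let $\Lambda\subset\cC$ be the closed set of points at which the fiber of
$\cC\to T$ has dimension greater than $2w$. Every component of every fiber of
$\Lambda\to T$ has dimension greater than $2w$. Let $M$ be an irreducible
component of $\Lambda$ containing the image of $W$. Then $M$ dominates $T$ and
$\dim M\geq 2w+2$. Consider the map $f:M\to X^{j-1}\times T$ given by
$z_1,\dots,z_{j-1}$ and the projection to $T$. By Lemma \ref{lem:theta},
$$\Theta\cdot\big(h_1+\dots+h_{j-1}-(j-1)h_0\big)=0.$$
Here $h_1+\dots+h_{j-1}$ comes from an ample class on $X^{j-1}$, and $h_0$ comes
from $T$.

By Bend and Break \cite[Prop.~3.2]{De}, two distinct points of $X$ lie on finitely
many lines. On a geodesic chain $z_{i-1}\neq z_i$ for all $i$, so the fiber of $f$
through it is finite. Thus $W$ maps to $M^\circ$, and by Lemma \ref{lem:HL} the
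class $\Theta$ vanishes on a resolution of $W$. We conclude by the projection
formula.
\end{proof}

\begin{cor}\label{cor:rigid}
Given any two points of $G$ at distance $j$, the general geodesic chain joining
them is not flexible.
\end{cor}

\begin{proof}
Otherwise all these chains are flexible. Taking $y,y'$ constant and $W=\cF$, we
get $\Theta=0$ on $\cF$, against Lemma \ref{lem:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
A line of $G$ has anticanonical degree $n+c$ in $X$. Apply (\ref{eq:dim}) to a
geodesic $k$-chain which is not flexible, and fix also its final point. We get
$$k(k-1)\geq k(n+c-1)-(g+e)=k(k-1)+kc-e.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fujita}]
By duality we may assume $2\leq k\leq n/2$ and $n\geq5$. Suppose that $G$ is the
zero locus of a section of an ample bundle $E$. Then $(*)$ holds by
(\ref{eq:lefschetz}) and Lemmas \ref{lem:pic} and \ref{lem:extend}, since
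$k^2>4\lfloor k/2\rfloor$ for $k\geq 3$. Restricting $E$ to a line we get
$c\geq e\geq1$, which contradicts $kc\leq e$.
\end{proof}

\section{Determining the normal bundle}\label{sec:E}

Throughout this section we assume $(*)$ and that $G$ is the zero locus of a
section of a $q$-ample bundle $E$, with $q<g$. Our goal is the following:

\begin{prop}\label{prop:N}
If $n>2k$, then $N\cong\cQ^{\oplus c}$.
\end{prop}

Since $E$ is nef, a section of $E^\vee$ over a chain of lines which vanishes at
one point vanishes identically. Note also that, for a geodesic $j$-chain $C$,
\begin{equation}\label{eq:chi}
\chi(C,N^\vee)=e-jc.
\end{equation}

\begin{lemma}\label{lem:lift}
If $q<j(n-j)$, every geodesic $j$-chain $C$ with $H^0(C,N^\vee)\neq 0$ is
flexible.
\end{lemma}

\begin{proof}
A nonzero section gives a surjection $E|_C\to\cO_C$, and so a lifting
$\widetilde C$ of $C$ to $\P(E)$ on which $\xi$ is trivial. This is a $j$-chain
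for the ample class $H+\xi$. As $-K_{\P(E)}=e\xi-(K_X+\det E)$, each of its lines
has anticanonical degree $n$. By (\ref{eq:dim}), $\widetilde C$ belongs to an
irreducible family of chains with the same initial point, of dimension at least
$j(n-1)$. These chains have $\xi$-degree zero, so they lie in a single fiber of
$\varphi$. Hence those with the same final point as $\widetilde C$ form a family
of dimension at least $j(n-1)-q>j(j-1)$ at $\widetilde C$.

This family maps injectively to $\Ch_j(X)$. Indeed, a lifting of $\xi$-degree zero
is given by a section of $E^\vee$ up to scalars, and is therefore determined by
its initial point.
\end{proof}

\begin{cor}\label{cor:equality}
We have $e=kc$ and $q\geq(k-1)(n-k+1)$.
\end{cor}

\begin{proof}
If $q<j(n-j)$, then Corollary \ref{cor:rigid}, Lemma \ref{lem:lift} and
(\ref{eq:chi}) give $e\leq jc$. For $j=k$ this and Theorem \ref{thm:slope} yield
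$e=kc$, so $c\geq1$. Then $e\leq jc$ fails for $j=k-1$, which gives the bound on
$q$.
\end{proof}

Write $\eta=\ch_2(N)=\alpha p_1^2+\beta p_2$, with $\alpha,\beta\in\Q$. Let $\pi$
be a family of lines of $G$ over a smooth base. Its relative tangent bundle has
class $2p_1-\pi^*b(p_1^2)$, whose square comes from the base. So the
Grothendieck--Riemann--Roch formula gives
\begin{equation}\label{eq:GRR}
c_1(R\pi_*N^\vee)=b(\eta)-\frac c2\,b(p_1^2).
\end{equation}
In particular, for the pencil of lines through a point in a plane $\Pi\subset G$,
\begin{equation}\label{eq:pencil}
\deg R\pi_*N^\vee=\eta\cdot\Pi-\frac c2 .
\end{equation}

\begin{lemma}\label{lem:acyclic}
If $n>2k$, then $\eta=\frac c2p_2$, and $H^0(C,N^\vee)=H^1(C,N^\vee)=0$ for every
geodesic $k$-chain $C$.
\end{lemma}

\begin{proof}
Since $n\geq 2k+1$, there is a subspace
$A\oplus A'\oplus\langle e_1,e_2,e_3\rangle\subset V$ with $\dim A=\dim A'=k-1$
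and $e_1,e_2,e_3$ independent. Take $T=\P^1$ and
$$y(s:t)=A+\langle se_1+te_2\rangle,\qquad y'(s:t)=A'+\langle se_2+te_3\rangle.$$
These maps have degree one and their values are always at distance $k$. Using
$GL(V)$ we can arrange that $(y,y')$ passes through any given pair of points at
distance $k$. So it suffices to prove the vanishing for the chains in the
corresponding variety $\cF$. On it, $h_0=h_k$ is the class of a fiber of
$\cF\to T$.

By (\ref{eq:chi}) and Corollary \ref{cor:equality}, $\chi(C,N^\vee)=0$. Hence the
chains with $H^0(C,N^\vee)\neq0$ form the support of the zero scheme
$D\subset\cF$ of the canonical section of the inverse of the determinant of
cohomology. They are flexible by Lemma \ref{lem:lift}, so $D$ contains no fiber of
$\cF\to T$, by Corollary \ref{cor:rigid}. Thus $D$ is an effective divisor,
possibly zero, all of whose components dominate $T$. Proposition
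\ref{prop:flexible} gives
\begin{equation}\label{eq:thetaD}
\Theta\cdot[D]=0.
\end{equation}

We compute $[D]$ from (\ref{eq:GRR}) and the exact sequence
$$0\to N^\vee|_C\to\bigoplus_{i=1}^kN^\vee|_{\ell_i}\to
\bigoplus_{i=1}^{k-1}N^\vee_{z_i}\to0 .$$
The two marked sections of the $i$-th line are disjoint, so
$b_i(p_1^2)=c_1(\pi_*\cO(1))=h_{i-1}+h_i$. Moreover $\sum_i b_i(p_2)=h_0+h_k$ by
(\ref{eq:bp}). Setting $\Sigma=h_1+\dots+h_{k-1}$, we get
\begin{align*}
[D]&=-\sum_{i=1}^k\Big(b_i(\eta)-\frac c2(h_{i-1}+h_i)\Big)-c\,\Sigma\\
&=(c-2\alpha-2\beta)\,h_0-2\alpha\,\Sigma .
\end{align*}
The class $\Theta$ is not zero on a fiber of $\cF\to T$, and $H^*(\cF)$ surjects
onto the cohomology of that fiber. So $\Theta\cdot h_0\neq0$ by Poincar\'e
duality. Since $\Theta\cdot\Sigma=(k-1)\Theta\cdot h_0$, equation
(\ref{eq:thetaD}) becomes
\begin{equation}\label{eq:sum}
(c-2\alpha-2\beta)+(k-1)(-2\alpha)=0.
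\end{equation}

We claim that both summands are nonnegative. For the second one, note that $D$
restricts to an effective divisor on a fiber of $\cF\to T$, where $\Sigma$ is
ample. For the first one, take a line $\ell$ of a chain outside $D$, so that
$H^1(\ell,N^\vee)=0$. Choose a point $x\in\ell$ and a plane $\Pi\supset\ell$ with
$p_2\cdot\Pi=1$, and consider the pencil of lines through $x$ in $\Pi$. On this
pencil $R^1\pi_*N^\vee$ is a torsion sheaf, and evaluation at $x$ embeds
$\pi_*N^\vee$ in a trivial bundle. So $\deg R\pi_*N^\vee\leq0$, that is,
$\alpha+\beta\leq c/2$ by (\ref{eq:pencil}).

Now (\ref{eq:sum}) gives $\alpha=0$ and $\beta=c/2$. Then $[D]=0$, and $D$ is
empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Every line $\ell\subset G$ is part of a geodesic $k$-chain, so
$H^1(\ell,N^\vee)=0$ by Lemma \ref{lem:acyclic}. As $N$ is nef, this means that
$N|_\ell\cong\cO(1)^{\oplus c}\oplus\cO^{\oplus e-c}$. For $x\in\ell$, let
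$N^+(x,\ell)\subset N_x$ be the fiber of $\cO(1)^{\oplus c}$, that is, the
annihilator of the subspace $H^0(\ell,N^\vee)\subset N_x^\vee$. These spaces form a
subbundle $N^+$ of the pullback of $N$ to the variety of pairs $(x,\ell)$, which
is the variety of flags $A\subset S\subset B$ of dimensions $k-1,k,k+1$.

On a pencil of lines through $x$, $N^+$ is a subbundle of $N_x\otimes\cO$ of the
same degree as $\pi_*N^\vee$. By (\ref{eq:pencil}) and Lemma \ref{lem:acyclic},
this degree is $0$ if $A$ is fixed and $-c$ if $B$ is fixed. In particular
$N^+(x,\ell)$ does not depend on $B$, and $N^+$ descends to the variety $\Phi$ of
flags $A\subset S$.

Two different hyperplanes $A_1,A_2\subset S$ give subspaces of $N_x$ which meet
only in zero. In fact, $GL(V)$ is transitive on the triples $(S,A_1,A_2)$, so
there is a geodesic $k$-chain with $z_1=x$ whose first two lines correspond to
$A_1$ and $A_2$. By Lemma \ref{lem:acyclic} we have
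$H^1(\ell_1\cup\ell_2,N^\vee)=0$, so $H^0(\ell_1,N^\vee)$ and
$H^0(\ell_2,N^\vee)$ span $N_x^\vee$, as required. Consequently, on a line in a
fiber of $\Phi\to G$, the subbundle $N^+\subset N_x\otimes\cO$ has no trivial
summand. Having rank $c$ and degree $-c$, it is $\cO(-1)^{\oplus c}$.

Let $\cL$ be the line bundle on $\Phi$ with fiber $S/A$. It restricts to $\cO(1)$
on the fibers of $\Phi\to G$, and to $\cO(-1)$ on the fibers of
$\Phi\to\Gr(k-1,V)$. So $N^+\otimes\cL$ is trivial on the lines in the fibers of
both maps. It is then the pullback of a bundle on $\Gr(k-1,V)$. Every line of
$\Gr(k-1,V)$ is the isomorphic image of a line in a fiber of $\Phi\to G$, so this
bundle is trivial. Thus $N^+\cong(\cL^\vee)^{\oplus c}$. The direct image of $\cL$
on $G$ is $\cU$, so restriction to $\cL^\vee\subset\cQ$ identifies $\Hom_G(\cQ,N)$
with $\Hom_\Phi(\cL^\vee,N)$. We obtain a morphism
$$\psi:\cQ^{\oplus c}\to N$$
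whose image at each point $x$ contains $N^+(x,\ell)$ for every line $\ell\ni x$.

Both bundles have rank $kc$, so it remains to prove that $\psi^\vee$ is injective
at every point. Let $\lambda\in N_x^\vee$ be in its kernel, and let $\ell$ be a
line through $x$. Since $\lambda$ annihilates $N^+(x,\ell)$, it extends to a
section of $N^\vee|_\ell$. The image of this section in
$H^0(\ell,\cU^{\oplus c})$ vanishes at $x$, hence identically. So the section lies
in the kernel of $\psi^\vee$ at every point of $\ell$. Repeating this along a
geodesic $k$-chain $C$ starting at $x$, we extend $\lambda$ to an element of
$H^0(C,N^\vee)=0$. Hence $\lambda=0$.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

We prove a slightly stronger statement, which will be used again in Section
\ref{sec:border}.

\begin{thm}\label{thm:strong}
Assume that $n>2k$, that $G$ is the zero locus of a section of a $(g-1)$-ample
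bundle $E$, and that $\Pic(X)\to\Pic(G)$ is an isomorphism. Then $e=kc$ and
$(X,E)\cong(\Gr(k,n+c),\cQ^{\oplus c})$.
\end{thm}

\begin{proof}
Condition $(*)$ holds by Lemma \ref{lem:extend}, so $N\cong\cQ^{\oplus c}$ by
Proposition \ref{prop:N}. The variety $X_0=\Gr(k,V\oplus\C^c)$ contains $G$ with
the same normal bundle. Let $G_m$ be the $m$-th infinitesimal neighborhood of $G$
in $X_0$, and let $\widehat X_0$ be the formal completion. Note that $n-k\geq3$,
so Lemma \ref{lem:bott} applies.

First we show that $\widehat X_0\cong\widehat X$. Since $X$ is smooth, the
obstruction to extending a morphism $G_{m-1}\to X$, equal to the inclusion on $G$,
to $G_m$ lies in $H^1(G,T_X|_G\otimes S^mN^\vee)$. This group vanishes by Lemma
\ref{lem:bott}, because $T_X|_G$ is an extension of $N$ by $\cQ\otimes\cR$. For
$m=1$ the extensions form a torsor under $H^0(G,T_X|_G\otimes N^\vee)$, which
surjects onto $\Hom(N,N)$ because $H^1(G,T_G\otimes N^\vee)=0$. So we may choose
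the first extension to induce an isomorphism of normal bundles. The resulting
morphism $\widehat X_0\to\widehat X$ is an isomorphism on the graded algebras
$\bigoplus_m S^mN^\vee$, hence an isomorphism.

Under this isomorphism $H$ corresponds to $\cO_{X_0}(1)$, and $E$ corresponds to
$\cQ_{X_0}^{\oplus c}$. In fact, in each case the two bundles have the same
restriction $F$ to $G$, and the obstructions to lifting an isomorphism lie in the
groups $H^1(G,F^\vee\otimes F\otimes S^mN^\vee)$, which vanish by Lemma
\ref{lem:bott}.

Next we compare formal and global sections on $X_0$. The subspaces meeting $\C^c$
only in zero form an open subset of $X_0$, which is the total space of $N$ over
$G$. Its complement has codimension $n-k+1\geq2$. Let $F$ be $\cO_{X_0}(l)$ or
$\cQ_{X_0}^{\oplus c}(l)$. On this open subset $F$ is the pullback of $F|_G$, so
$$H^0(X_0,F)=\bigoplus_{m\geq0}H^0(G,F\otimes S^mN^\vee),\qquad
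H^0(\widehat X_0,F)=\prod_{m\geq0}H^0(G,F\otimes S^mN^\vee).$$
The first space has finite dimension, hence it equals the second one. Together
with Lemma \ref{lem:formal}, this gives an isomorphism of graded rings and a
compatible isomorphism of graded modules:
\begin{align*}
\bigoplus_{l\geq0}H^0(X,H^{\otimes l})&\cong\bigoplus_{l\geq0}H^0(X_0,\cO(l)),\\
\bigoplus_{l\geq0}H^0(X,E\otimes H^{\otimes l})&\cong
\bigoplus_{l\geq0}H^0(X_0,\cQ^{\oplus c}(l)).
\end{align*}
Since $H$ is ample, $(X,E)\cong(X_0,\cQ^{\oplus c})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eq:lefschetz}) and Lemma \ref{lem:pic}, Theorem \ref{thm:strong} applies.
It remains to decide when the globally generated bundle $\cQ^{\oplus c}$ on
$\Gr(k,n+c)$ is $(g-2)$-ample. A point of $\P(\cQ^{\oplus c})$ is a pair $(S,[t])$
with $0\neq t\in S\otimes\C^c$, and $|\xi|$ sends it to the class of $t$ in
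$\C^{n+c}\otimes\C^c$. The fiber over a tensor of rank $\rho$ is
$\Gr(k-\rho,n+c-\rho)$. So the largest fibers have dimension $(k-1)(n+c-k)$, which
is at most $g-2$ if and only if $(k-1)c\leq n-k-2$.
\end{proof}

\section{Borderline cases}\label{sec:border}

We first consider $(g-1)$-ample bundles. For them the conclusion of Theorem
\ref{thm:main} fails, whatever $k$ and $n$ are.

\begin{ex}\label{ex:graph}
Let $f:G\to\P^g$ be a finite linear projection of the Pl\"ucker embedding. Put
$X=G\times\P^g$ and $E=\cO_G(1)\boxtimes T_{\P^g}(-1)$. The graph of $f$ is the
zero locus of the section given by the composition
$\cO_G(-1)\to\cO^{\oplus g+1}\to T_{\P^g}(-1)$. The system $|\xi|$ maps $\P(E)$
onto $G\times(\P^g)^\vee$ with fibers $\P^{g-1}$. So $E$ is $(g-1)$-ample, while
$X$ has Picard number two.
\end{ex}

There are no such examples in low rank. The next statement applies in particular
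to $(2r-3)$-ample bundles of rank two and $G=\G(1,r)$, $r\geq4$.

\begin{prop}\label{prop:border}
Let $G$ be the zero locus of a section $s$ of a $(g-1)$-ample bundle $E$ of rank
$e<n/2$. Then $\Pic(X)\to\Pic(G)$ is an isomorphism. If moreover $n>2k$, then
$(X,E)\cong(\Gr(k,n+c),\cQ^{\oplus c})$.
\end{prop}

\begin{proof}
Let $Z$ be the image of the morphism $\varphi$ defined by $|m\xi|$, and let
$Z_i\subset Z$ be the set of points whose fiber has dimension $i$. Let
$P\subset\P(E)$ be the complement of the divisor defined by $s$. It is a bundle of
affine spaces over $X\setminus G$, and $\varphi$ maps it properly to the affine
space $\{s^m\neq0\}$. By the theorem on homotopy dimension with large fibers
\cite[II.1.1*]{GM}, $P$ has the homotopy type of a CW complex of dimension at most
$\max_i(2i+\dim Z_i)$. Note that $i+\dim Z_i\leq\dim\P(E)=g+2e-1$, with equality
only if $i$ is the dimension of the general fiber.

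Assume that the general fiber has dimension at most $g-2$. Then the maximum above
is at most $2\dim X-3$. By duality,
$H_i(X,G;\Z)\cong H^{2\dim X-i}(X\setminus G,\Z)=0$ for $i\leq2$, and we conclude
by Lemma \ref{lem:pic} and Theorem \ref{thm:strong}.

Otherwise $\dim Z=2e$, and we look for a contradiction. The image of $\P(N)$ lies
in the hyperplane section $\{s^m=0\}$ of $Z$, so $\xi^{2e}=0$ on $\P(N)$. Hence
the Segre classes $s_i\in H^{2i}(G)$, direct images of $\xi^{e-1+i}$, vanish for
$i>e$. We have $s_1=c_1(N)\neq0$: otherwise the nef bundle $N$ would be trivial on
lines, hence trivial, and $\varphi$ would contract a copy of $G$. Let
$1\leq a,b\leq e$ be maximal with $c_a(N)\neq0$ and $s_b\neq0$. From
$c(N^\vee)\sum_i s_i=1$ we get $c_a(N)\,s_b=0$.

As $N$ is nef, both factors are nonnegative combinations of Schubert classes
\cite[8.2]{L}. So $\sigma_\lambda\sigma_\mu=0$ for some partitions with
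$|\lambda|=a$ and $|\mu|=b$. This means that $\lambda_i+\mu_{k+1-i}>n-k$ for some
$i$. Both terms are then positive, and
$$2e\geq|\lambda|+|\mu|\geq(\lambda_i+i-1)+(\mu_{k+1-i}+k-i)\geq n,$$
a contradiction.
\end{proof}

We finish with the case $n=2k$.

\begin{prop}\label{prop:selfdual}
If $\Gr(k,2k)$ is the zero locus of a section of a $q$-ample bundle, then
$q\geq k^2-4\lfloor k/2\rfloor$.
\end{prop}

\begin{proof}
Otherwise $q\leq g-2$, and $(*)$ holds by (\ref{eq:lefschetz}) and Lemmas
\ref{lem:pic} and \ref{lem:extend}. Then Corollary \ref{cor:equality} gives
$q\geq k^2-1=g-1$, a contradiction.
\end{proof}

For $k=2$ this bound is attained by the quadric $\Gr(2,4)\subset\P^5$. For $k=3$
it is attained by the following construction. It reflects the classical fact that
a general half-spinor in dimension twelve has stabilizer $SL_6$ \cite{I}, and we
claim no novelty for it.

\begin{ex}\label{ex:spinor}
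Let $\dim V=6$, and let $W=V\oplus V^\vee$ act on $\wedge^\bullet V$ by exterior
product and contraction. Let $X\subset\P^{31}$ be the $15$-dimensional spinor
variety of maximal isotropic subspaces $U\subset W$ whose pure spinor
$u=u_1+u_3+u_5$ lies in $\wedge^{\rm odd}V$. The spaces
$W\cdot u\cong(W/U)\otimes\langle u\rangle$ form a rank six subbundle $E^\vee$ of
$\wedge^{\rm even}V\otimes\cO_X$. A nonzero element of $W\cdot u$ is the pure
spinor of a subspace $U'$ with $\dim(U\cap U')=5$, and for a given $U'$ these $U$
form a $\P^5$. So $E$ is globally generated and $5$-ample.

Fix an isomorphism $\wedge^6V\cong\C$. The sum of the components of degrees $0$
and $6$ is a linear form on $\wedge^{\rm even}V$, hence a section of $E$. Its
value on $(v+\phi)\cdot u$ is $\phi(u_1)+v\wedge u_5$, so its zero scheme is
$X\cap\{u_1=u_5=0\}$. This is an open and closed part of the fixed scheme of
$\C^*$, acting on $V$ by scalars, and so it is smooth. The fixed points are the
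subspaces $S\oplus S^\perp$, $S\subset V$, with pure spinor in
$\wedge^{\dim S}S$. Hence the zero scheme is $\Gr(3,6)$, of codimension six. Here
$5\leq g-2=7$, but $X$ is not a Grassmannian, since $b_4(X)=1$ and $X$ is not a
projective space.
\end{ex}

We do not know whether $\Gr(k,2k)$, $k\geq4$, can be the zero locus of a section
of a $(k^2-2)$-ample vector bundle.

\end{document}
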